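\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\text{\o}}

\begin{document}
\title{Stable matching: the demand types that guarantee existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{H23a} proved that a discrete many-to-one market has a stable matching when the firms' demand type is totally unimodular, and asked whether this condition is necessary. It is not, and we find the exact condition. A demand type that is closed under sign changes guarantees a stable matching if and only if its 0--1 vectors form a normal hypergraph and it has no odd ring. This can be tested in polynomial time. Without closure under sign changes the condition is still sufficient, and no necessary and sufficient condition can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
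\end{abstract}

\section{Introduction}

The existence of a stable matching was established by \citet{GS62} for marriage and college admission, and by \citet{KC82} and \citet{R84} for firms that regard workers as substitutes. With complementarities it can fail in very small markets. The following one, from \citet{CKK19}, has no stable matching.
\begin{equation}\label{ckk}
\begin{aligned}
&f_1:\ \{w_1,w_2\}\succ\emptyset &\qquad\qquad &w_1:\ f_1\succ f_2\\
&f_2:\ \{w_1\}\succ\{w_2\}\succ\emptyset & &w_2:\ f_2\succ f_1
\end{aligned}
\end{equation}
\citet{H23a} traced such failures to the firms' \emph{demand type}, the set of vectors by which a firm's choice can change when more workers become available. In (\ref{ckk}) this set is $\{(1,1),(1,0),(0,1),(1,-1)\}$, and its first and last vectors have determinant $-2$. Huang's main theorem says that a stable matching exists whenever the demand type is totally unimodular.

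The notion of demand type comes from the study of markets with money by \citet{BK19} (henceforth, BK). Their unimodularity theorem is an equivalence: it identifies exactly the demand types that guarantee an equilibrium. \citet[Section 2.3]{H23a} left open whether total unimodularity plays the same role without money. To see that it does not, add a third worker to every acceptable set in (\ref{ckk}).
\begin{equation}\label{third}
f_1:\ \{w_1,w_2,w_3\}\succ\emptyset\qquad\qquad
f_2:\ \{w_1,w_3\}\succ\{w_2,w_3\}\succ\emptyset
\end{equation}
The demand type is now $\{(1,1,1),(1,0,1),(0,1,1),(1,-1,0)\}$, and the minor $-2$ is still there. Yet every market of this demand type has a stable matching, however many firms it has (Example \ref{ex:basic}). Only some violations of total unimodularity matter, and this paper determines which.

Call a nonempty set of workers a \emph{team} of a firm if the firm would keep all of them. There are two reasons why two teams cannot be hired together. They may share a worker. Or they may be disjoint, while the firm that wants them drops one when it gets the other; we then call them \emph{rivals}. Each reason gives one obstruction to stability. The first is that the teams fail to form a \emph{normal} hypergraph in the sense of \citet{L72}. The second is an \emph{odd ring}, a chordless cycle of an odd number of teams in which neighbors overlap or are rivals. Market (\ref{ckk}) is an odd ring of length three. In (\ref{third}) the common worker destroys the rivalry, and with it the ring.

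Theorem \ref{thm:main} shows that there are no other obstructions. Like BK's theorem, and like total unimodularity itself, it does not distinguish a vector from its negative. All markets with demand type in $\D\cup-\D$ have stable matchings if and only if $\D$ is free of the two obstructions, and this can be tested in polynomial time. Our condition is therefore the weakest sufficient condition on demand types that is invariant under sign changes.

One would also like an exact test that takes signs into account. Theorem \ref{thm:hard} shows that no efficient one exists unless $\mathrm P=\mathrm{NP}$: the problem becomes coNP-hard, even for vectors with at most three nonzero coordinates. Finally, we apply our condition to firms that hire connected teams from hierarchies of workers.

\subsection{Related literature}

The closest results are three later papers of Huang. \citet[Proposition 1]{H22b} weakens total unimodularity to a balancedness condition on the hypergraph that joins each firm to its teams. Lemma \ref{lem:chain} below contains that proposition, because balanced hypergraphs are normal \citep{B89}. \citet[Theorem 1]{H22a} proves existence for purely complementary firms whose teams form a balanced matrix. Such firms have no rival teams, so that theorem is a case of our Theorem \ref{thm:structure}. \citet{H23b} uses Scarf's lemma to prove existence under a concavity condition, which restricts the preferences of firms and workers jointly. None of these papers gives a necessary and sufficient condition.

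Normality is known to characterize the families of coalitions that guarantee a nonempty core; see \citet{BGV97}, and \citet{KW82} for an earlier polyhedral form. For stable matchings in normal and unimodular hypergraphs, see \citet{BG96}, \citet{AH98}, and \citet{BCS25}. This literature essentially settles the case in which every firm has a single team, and we claim no novelty for that case. Our contribution concerns firms that choose among several teams. Odd rings are relatives of the odd parties of \citet{T91} in the roommate problem.

Our method starts, as Huang's does, from a fractional stable matching. We obtain it from the form of the lemma of \citet{S67} due to \citet{AF03}, with the tie-breaking device of \citet{K10} that \citet{H23b} also uses. That each firm then mixes only over comparable teams was observed in \citet{H23a,H22b}. Our rounding step uses the description of adjacent vertices of the stable set polytope by \citet{C75}. It is related to the theorem of \citet{BMT07} that joining an odd pair of cliques keeps a graph perfect. Our polynomial-time test concerns the guarantee of existence. Finding a stable matching is a different problem, which \citet{C26} shows to be PPAD-complete already for unimodular hypergraphs.

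Section \ref{sec:model} gives the model and the main results, Section \ref{sec:method} the method, and Section \ref{sec:app} the application. The Appendix contains the proofs.

\section{Model}\label{sec:model}

\subsection{Preliminaries}

We use the model of \citet{H23a}. A \textbf{market} has a finite set $W$ of workers and a finite set $F$ of firms. Worker $w$ has a strict preference $\succ_w$ over $F\cup\{\nul\}$, where $\nul$ stands for unemployment, and she \emph{accepts} $f$ if $f\succ_w\nul$. Firm $f$ has a strict preference $\succ_f$ over the subsets of $W$, and $\Ch_f(X)$ is its best subset of $X\subseteq W$. Whatever is omitted from a preference list is worse than staying unmatched.

A \textbf{matching} $\mu$ gives each worker an element $\mu(w)\in F\cup\{\nul\}$, and $\mu(f)$ is the set of workers sent to $f$. It is \emph{individually rational} if $\mu(w)\succeq_w\nul$ for all $w$ and $\Ch_f(\mu(f))=\mu(f)$ for all $f$. A pair $(f,S)$ \emph{blocks} $\mu$ if $S\succ_f\mu(f)$ and $f\succeq_w\mu(w)$ for all $w\in S$. An individually rational matching that no pair blocks is \textbf{stable}.

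A \textbf{team} of $f$ is a nonempty set $S$ with $\Ch_f(S)=S$. Every nonempty value of $\Ch_f$ is a team. Two teams $S,T$ of $f$ are \textbf{comparable} if $\Ch_f(S\cup T)\in\{S,T\}$. They are \textbf{rivals} if they are comparable and disjoint.

\subsection{Demand type}

Write $\ind(S)\in\{0,1\}^W$ for the indicator vector of $S$. The \textbf{demand type} of a market is the set of nonzero vectors
\[
\ind(\Ch_f(X))-\ind(\Ch_f(X')),\qquad f\in F,\quad X'\subset X\subseteq W.
\]
It contains $\ind(S)$ for every team $S$, and $\ind(S)-\ind(T)$ whenever $S\succ_fT$ are rivals for $f$. A firm with preference $S\succ\emptyset$ contributes only $\ind(S)$. A firm with preference $S\succ T\succ\emptyset$, where $S\cap T=\emptyset$, contributes only $\ind(S)$, $\ind(T)$, and $\ind(S)-\ind(T)$.

Throughout, $\D$ is a set of nonzero vectors in $\{-1,0,1\}^W$, and $\pm\D=\D\cup-\D$. We call $\D$ \emph{totally unimodular} if all minors of the matrix with columns $\D$ are $0$ or $\pm1$.

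\begin{definition}
$\D$ \textbf{guarantees stability} if every market on $W$ whose demand type is contained in $\D$ has a stable matching.\footnote{If $\D$ is the demand type of some profile of firms, ``contained in'' may be replaced by ``equal to'', which is how Huang posed the question. Indeed, we can add the firms of that profile to any market and let no worker accept them.}
\end{definition}

A \textbf{structure} $(\HH,\RR)$ consists of a family $\HH$ of nonempty subsets of $W$ and a set $\RR$ of unordered pairs of disjoint members of $\HH$. A market \textbf{fits} the structure if every team of every firm is in $\HH$ and every pair of rivals is in $\RR$. The structure of $\D$ is
\begin{align*}
\HH_\D&=\{S\subseteq W\mid \ind(S)\in\pm\D\},\\
\RR_\D&=\big\{\{S,T\}\subseteq\HH_\D\mid S\cap T=\emptyset,\ \ind(S)-\ind(T)\in\pm\D\big\}.
\end{align*}

We now define the two obstructions. In a finite family of nonempty sets, a \emph{packing} is a subfamily of pairwise disjoint members. A \emph{fractional packing} gives the members nonnegative weights so that the members containing any given point have total weight at most 1.

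\begin{definition}
A family is \textbf{normal} if every fractional packing is a convex combination of indicator vectors of packings.
\end{definition}

By \citet{L72}, a family is normal if and only if its intersection graph is perfect and it has the \emph{Helly property}: pairwise intersecting members always have a common point.

\begin{definition}
An \textbf{odd ring} of $(\HH,\RR)$ is a cyclic sequence $S_1,\dots,S_k$ of members of $\HH$, with $k\geq3$ odd and repetitions allowed, such that
\begin{description}
\item[(i)] terms that are not neighbors are disjoint;
\item[(ii)] neighboring terms either intersect (an \emph{overlap link}) or form a pair in $\RR$ (a \emph{rival link});
\item[(iii)] there is at least one rival link, and no term lies in two rival links.
\end{description}
\end{definition}

By (i) and (iii), a worker belongs to at most two terms of an odd ring.

\subsection{Existence theorem}

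\begin{theorem}\label{thm:main}
$\pm\D$ guarantees stability if and only if
\begin{equation}\label{cond}
\HH_\D\text{ is normal and }(\HH_\D,\RR_\D)\text{ has no odd ring.}
\end{equation}
Condition (\ref{cond}) can be tested in time polynomial in $|W|$ and $|\D|$, and every totally unimodular $\D$ satisfies it.
\end{theorem}

In particular, a market whose demand type satisfies (\ref{cond}) has a stable matching. This contains Theorem 1 of \citet{H23a}.

\begin{example}\label{ex:basic}
For the demand type of (\ref{ckk}), the sequence $\{w_1\},\{w_2\},\{w_1,w_2\}$ is an odd ring. For the demand type $\D$ of (\ref{third}), all members of $\HH_\D$ contain $w_3$. Every fractional packing thus has total weight at most 1, so $\HH_\D$ is normal. Also $\RR_\D=\emptyset$, so there is no odd ring. Hence $\D$ guarantees stability although it is not totally unimodular. This answers Huang's question in the negative.
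\end{example}

Theorem \ref{thm:main} follows from a result on structures. That result can also be applied directly to the teams and rivals of a given profile, which may be fewer than those its demand type allows. Let
\[
\widehat\HH=\HH\cup\{S\cup\{r\}\mid r\in\RR,\ S\in r\}.
\]
This is a family of subsets of $W\cup\RR$, in which each pair $r$ serves as a new point.

\begin{theorem}\label{thm:structure}
For a structure $(\HH,\RR)$, the following are equivalent.
\begin{description}
\item[(a)] Every market that fits $(\HH,\RR)$ has a stable matching.
\item[(b)] $\HH$ is normal and $(\HH,\RR)$ has no odd ring.
\item[(c)] $\widehat\HH$ is normal.
\end{description}
\end{theorem}

Condition (\ref{cond}) does not cover all substitutable profiles. No sufficient condition on demand types can, since Example 2 of \citet{H23a} is a substitutable profile with the same demand type as (\ref{ckk}).

We turn to the role of signs. It can happen that $\D$ guarantees stability while $\pm\D$ does not.

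\begin{example}
Let $\D$ be the demand type of
\[
f_1:\{w_1\}\succ\{w_2\}\succ\emptyset,\qquad f_2:\{w_3\}\succ\{w_2\}\succ\emptyset,\qquad f_3:\{w_1,w_3\}\succ\emptyset.
\]
It has the odd ring $\{w_1\},\{w_2\},\{w_2\},\{w_3\},\{w_1,w_3\}$. Now take any market with demand type in $\D$. The only vector in $\D$ with a positive second coordinate is $(0,1,0)$. So $\{w_2\}$ is the only possible team containing $w_2$, and it is the worst team of any firm that has it. The market without $w_2$ has a stable matching by Theorem \ref{thm:structure}. It stays stable when $w_2$ joins her best acceptable firm, if any, among the empty firms that have the team $\{w_2\}$.
\end{example}

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether a given $\D$ guarantees stability. This holds even if $\D$ is the demand type of a profile of firms and each of its vectors has at most three nonzero coordinates.
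\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, then, no condition testable in polynomial time characterizes the guarantee for $\D$ in the way that (\ref{cond}) does for $\pm\D$. Theorem \ref{thm:hard} is only a lower bound. We do not know whether the signed problem is in coNP, or even whether it is decidable.

\section{Method}\label{sec:method}

Sections \ref{sec:chain} and \ref{sec:add} give the sufficiency of our condition, and Section \ref{sec:nec} its necessity. Section \ref{sec:illu} presents the market behind Theorem \ref{thm:hard}.

\subsection{Chains of teams}\label{sec:chain}

An \textbf{option} is a pair $(f,S)$ such that $S$ is a team of $f$ and all workers in $S$ accept $f$. Firm $f$ ranks its options by $\succ_f$. Worker $w$ ranks the options containing her by her preference over their firms, and ranks options of the same firm as that firm does. Everyone ranks every option above having none.

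A set of options in which no firm or worker appears twice defines an individually rational matching $\mu$. If $(f,S)$ blocks $\mu$, then so does $(f,\Ch_f(S))$, which is an option. Therefore,
\begin{equation}\label{test}
\begin{gathered}
\text{$\mu$ is stable unless there is an option that its firm and all its}\\
\text{workers rank strictly above what they hold in $\mu$.}
\end{gathered}
\end{equation}

A \textbf{chain} of $f$ is a possibly empty set of pairwise comparable teams of $f$. In a fractional stable matching each firm divides its time among the teams of a chain. Normality lets us round the fractional matching.

\begin{lemma}\label{lem:chain}
Suppose that for every choice of one chain $\mathcal C_f$ for each firm, the family $\{\{f\}\cup S\mid f\in F,\ S\in\mathcal C_f\}$ is normal. Then the market has a stable matching.
\end{lemma}

\subsection{Adding the firms one at a time}\label{sec:add}

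The family in Lemma \ref{lem:chain} has one packing constraint for each worker and one for each firm. When $\HH$ is normal, the workers' constraints alone define an integral polytope. We impose the firms' constraints one by one. A fractional vertex can first appear only on an edge along which the new firm jumps from no team to at least two. The teams that change along an edge are connected by conflicts, and a shortest path between two teams of the new firm closes an odd ring. This gives the next lemma.

\begin{lemma}\label{lem:add}
Suppose that $\HH$ is normal and $(\HH,\RR)$ has no odd ring. Let $\mathcal E$ be a finite set of pairs $(f,S)$, where $S\in\HH$ and $f\notin W$ is a label, such that any two disjoint sets with the same label form a pair in $\RR$. Then $\{\{f\}\cup S\mid(f,S)\in\mathcal E\}$ is normal.
\end{lemma}

\subsection{Markets without a stable matching}\label{sec:nec}

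Each obstruction can be turned into a market whose firms have at most two teams. The first lemma adapts the necessity results of \citet{KW82} and \citet{BGV97} to strict preferences: many firms with the same team imitate the possible divisions of a wage bill.

\begin{lemma}\label{lem:wage}
If $\HH$ is not normal, there is a market without a stable matching in which each firm has a preference $S\succ\emptyset$ with $S\in\HH$.
\end{lemma}

\begin{lemma}\label{lem:ring}
If $(\HH,\RR)$ has an odd ring, there is a market without a stable matching in which each firm has a preference $S\succ\emptyset$ with $S\in\HH$, or $S\succ T\succ\emptyset$ with $\{S,T\}\in\RR$.
\end{lemma}

Lemma \ref{lem:ring} directs all preferences the same way around the ring. This is the only place where we need the freedom to change signs.

\subsection{Illustrative example}\label{sec:illu}

Here and in the proof of Theorem \ref{thm:hard}, $i\in\{1,2\}$ and $j=3-i$.

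\begin{example}\label{ex:ten}
There are ten workers $s_i,t_i,a_i,b_i,c_i$. Seven firms have one team each, and we name them after their teams:
\begin{equation}\label{teams}
A_i=\{t_i,a_i\},\quad B_i=\{t_i,a_i,b_i\},\quad C_i=\{s_i,c_i,b_j\},\quad M=\{a_1,a_2\}.
\end{equation}
The other four firms and the workers have the following preferences.
\[
\begin{aligned}
&g_i:\ \{b_i\}\succ\{c_i\}\succ\emptyset &\qquad &s_i:\ C_i\succ h_i &\qquad &a_i:\ A_i\succ M\succ B_i\\
&h_i:\ \{s_i\}\succ\{t_i\}\succ\emptyset & &t_i:\ B_i\succ h_i\succ A_i & &b_i:\ C_j\succ B_i\succ g_i\\
& & & & &c_i:\ g_i\succ C_i
\end{aligned}
\]
Suppose there is a stable matching, and call a firm in (\ref{teams}) \emph{active} if it hires its team. Firm $g_i$ hires $c_i$ if $C_j$ or $B_i$ is active, and hires $b_i$ otherwise. Firm $C_i$ is active exactly when $g_i$ does not hire $c_i$. Thus
\begin{equation}\label{switch}
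C_i\text{ is active if and only if neither $C_j$ nor $B_i$ is active.}
\end{equation}
If $B_i$ is active, then $C_i$ is inactive by (\ref{switch}), and $C_j$ is inactive because it needs $b_i$. Then (\ref{switch}) with the indices exchanged makes $B_j$ active, and $M$ blocks. So neither $B_1$ nor $B_2$ is active, and exactly one of $C_1,C_2$ is, say $C_i$. Now $h_i$ hires $t_i$ and $h_j$ hires $s_j$. It follows that $A_j$ is active, while $M$ and $A_i$ are not. Hence $a_i$ is unemployed, $b_i$ works for $g_i$, and $t_i$ works for $h_i$, so $B_i$ blocks. The market has no stable matching.
\end{example}

The example needs the demand for $s_1$ to pass to $t_1$, and the demand for $s_2$ to pass to $t_2$. If instead $h_i$ has the preference $\{s_i\}\succ\{t_j\}\succ\emptyset$, the resulting demand type guarantees stability. The Appendix proves this with $h_1$ and $h_2$ replaced by an arbitrary directed network. The guarantee fails exactly when the network has disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

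\section{Application}\label{sec:app}

Suppose the workers are organized in hierarchies, such as laboratories or clinical departments. Formally, $W$ is the vertex set of a forest, and each tree has one distinguished vertex, its \textbf{head}. A set of workers can function only if it is connected in the forest. A firm may switch freely between overlapping teams. It treats disjoint teams as alternatives only when each comes with its own head.

\begin{theorem}\label{thm:app}
Suppose that every team of every firm is connected in the forest, and that whenever two teams are rivals for a firm, each contains a head. Then there is a stable matching for all preferences of the workers.
\end{theorem}

Theorem \ref{thm:app} contains the existence results of two earlier applications. For the technology trees with specialists of \citet{H23a}, arrange the workers of each upgrade in a path and join these paths as the upgrades are joined. Every team is then a path that starts at a head. For the leaders and followers of \citet{H23b}, take a forest of stars headed by the leaders. With one tree and one team per firm, the theorem is a form of the result of \citet{D04} on hierarchies.

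\begin{example}
One hierarchy has head $h$ with subordinates $a,b,c$, and $c$ has a subordinate $d$. A second consists of its head $h'$ alone. The firms are
\[
\begin{aligned}
&f_1:\ \{h,a,b\}\succ\{h'\}\succ\emptyset,\qquad f_2:\ \{h'\}\succ\{h,b,c\}\succ\emptyset,\\
&f_3:\ \{h,a,c\}\succ\{c,d\}\succ\emptyset.
\end{aligned}
\]
Theorem \ref{thm:app} applies. The three teams containing $h$ form an odd cycle on $a,b,c$, so total unimodularity and the balancedness condition of \citet{H22b} both fail. These three teams and $\{c,d\}$ are linked by overlaps but have no common worker, so this is not a market of leaders and followers. The preference of $f_1$ is neither substitutable nor purely complementary.
\end{example}

\section{Appendix}

\subsection{Proofs of the lemmata}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
We use the following theorem of \citet{AF03}. Take a finite family of nonempty sets in which every point strictly ranks the members containing it. Then there is a fractional packing $\theta$ such that every member $e$ contains a point $v(e)$ at which the members ranked at least as high as $e$ have total weight 1. In particular, $v(e)$ ranks no member of positive weight below $e$.

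Apply this to the options, viewing $(f,S)$ as the set $\{f\}\cup S$. We claim that the teams of $f$ with positive weight form a chain. Let $S\succ_fS'$ be two of them, and suppose that $T=\Ch_f(S\cup S')$ differs from $S$. Then $e=(f,T)$ is an option and $T\succ_fS\succ_fS'$. Firm $f$ ranks $(f,S)$ below $e$. Each worker of $T$ lies in $S$ or $S'$, and so ranks $(f,S)$ or $(f,S')$ below $e$. Thus no point can be $v(e)$, which proves the claim.

By hypothesis, $\theta$ is a convex combination of packings. Let $K$ be one with a positive coefficient. It uses only options of positive weight, and it covers every point at which the total weight is 1. So for every option $e$, the agent $v(e)$ holds in $K$ an option ranked at least as high as $e$. By (\ref{test}), $K$ defines a stable matching.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:add}]
Let the labels be $f_1,\dots,f_m$. For $0\leq p\leq m$, let $P_p$ be the polytope of vectors $\theta\in\mathbb R_+^{\mathcal E}$ with total weight at most 1 at every worker and at each of $f_1,\dots,f_p$. We show by induction that $P_p$ has integral vertices. The case $p=m$ is the lemma.

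Let $\theta\in P_0$, and put $\bar\theta(S)=\sum_f\theta(f,S)$. Since $\HH$ is normal, $\bar\theta$ is the mean of a random packing of $\HH$. Replace each member $S$ of this packing by one pair $(f,S)$, chosen with probability $\theta(f,S)/\bar\theta(S)$. The result is a random integral point of $P_0$ with mean $\theta$. So $P_0$ has integral vertices.

Suppose that $P_{p-1}$ has integral vertices. Say that two elements of $\mathcal E$ \emph{conflict} if they share a worker or one of the labels $f_1,\dots,f_{p-1}$. The vertices of $P_{p-1}$ are the indicator vectors of the conflict-free sets. Suppose that $P_p$ has a fractional vertex. As $P_p$ is cut from $P_{p-1}$ by one inequality, this vertex lies on an edge of $P_{p-1}$ whose ends are strictly on opposite sides of the new constraint. So the ends are conflict-free sets $K$ and $K'$, where $K$ has no element with label $f_p$ and $K'$ has at least two.

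The symmetric difference $K\triangle K'$ is connected under conflicts. Otherwise, let $Z$ be one of its components. Then $K\triangle Z$ and $K'\triangle Z$ are conflict-free, differ from both $K$ and $K'$, and have the same midpoint as $K$ and $K'$. This is impossible for an edge.

Take a shortest path of conflicts $e_1,\dots,e_k$ in $K\triangle K'$ between two elements of $K'$ with label $f_p$. It alternates between $K'$ and $K$, so $k\geq3$ is odd. Let $S_1,\dots,S_k$ be the corresponding sets of workers. Elements that are not consecutive on the path do not conflict, so their sets are disjoint. In particular $S_k\cap S_1=\emptyset$, and hence $\{S_k,S_1\}\in\RR$. If consecutive sets $S_l,S_{l+1}$ are disjoint, then $e_l,e_{l+1}$ share a label among $f_1,\dots,f_{p-1}$, and hence $\{S_l,S_{l+1}\}\in\RR$. Such a link cannot involve $e_1$ or $e_k$, whose label is $f_p$. Two such links cannot meet at $e_l$, since $e_{l-1}$ and $e_{l+1}$ would then conflict. So $S_1,\dots,S_k$ is an odd ring, a contradiction.
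\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wage}]
Let $\theta$ be a fractional packing outside the convex hull of the packings. By separation there is $v\in\mathbb Z^{\HH}$ with $\sum_S\theta(S)v(S)>v^*$, where $v^*$ is the largest total value of a packing. We may assume $v\geq0$, because raising negative entries to zero does not lower the left side and leaves $v^*$ unchanged. Choose a positive integer $N$ with
\begin{equation}\label{gap}
N\sum_S\theta(S)v(S)>Nv^*+|W|.
\end{equation}
For every $S\in\HH$ and every $x\in\mathbb Z_+^S$ with $\sum_{w\in S}x_w=Nv(S)$, create a firm $f_{S,x}$ with preference $S\succ\emptyset$. Worker $w$ accepts the firms $f_{S,x}$ with $w\in S$ and prefers a larger $x_w$, with ties broken arbitrarily.

Suppose $\mu$ is stable. Put $u_w=x_w$ if $\mu(w)=f_{S,x}$, and $u_w=0$ if $w$ is unemployed. The hired teams form a packing, so $\sum_wu_w\leq Nv^*$. If $\sum_{w\in S}(u_w+1)\leq Nv(S)$ for some $S\in\HH$, there is a firm $f_{S,x}$ with $x_w>u_w$ for all $w\in S$. This firm hires nobody in $\mu$, and it blocks with $S$. Hence $Nv(S)<\sum_{w\in S}(u_w+1)$ for all $S\in\HH$. Multiplying by $\theta(S)$ and summing gives
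\[
N\sum_S\theta(S)v(S)\leq\sum_{w\in W}(u_w+1)\leq Nv^*+|W|,
\]
contrary to (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ring}]
Let $S_1,\dots,S_k$ be an odd ring, with indices modulo $k$. For each rival link $S_l,S_{l+1}$, create a firm with preference $S_l\succ S_{l+1}\succ\emptyset$. For each remaining term $S_l$, create a firm with preference $S_l\succ\emptyset$. Every term now has one owner. A worker accepts the owners of the terms containing her. If she lies in $S_l$ and $S_{l+1}$, their owners differ, and she prefers the owner of $S_l$.

In a stable matching every firm hires one of its terms or nobody. Call a term active if its owner hires it. Neighbors cannot both be active, since they share a worker or an owner. Suppose $S_l$ and $S_{l+1}$ are both inactive. The owner of $S_{l+1}$ then hires nobody or the worse term $S_{l+2}$. Each worker of $S_{l+1}$ is unemployed or is employed in $S_{l+2}$, and in both cases prefers the owner of $S_{l+1}$. So this firm blocks with $S_{l+1}$. Active and inactive terms must therefore alternate, which is impossible because $k$ is odd.
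\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:structure}}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(a)$\Rightarrow$(b). The markets of Lemmas \ref{lem:wage} and \ref{lem:ring} fit $(\HH,\RR)$.

(b)$\Rightarrow$(a). In a market that fits $(\HH,\RR)$, two disjoint teams in a chain are rivals and so form a pair in $\RR$. By Lemma \ref{lem:add}, the hypothesis of Lemma \ref{lem:chain} holds.

(b)$\Rightarrow$(c). Apply Lemma \ref{lem:add} to the pairs $(r,S)$ with $S\in r\in\RR$, together with one copy of each $S\in\HH$ under a label of its own. Deleting these private labels changes neither the packings nor the fractional packings.

(c)$\Rightarrow$(b). A subfamily of a normal family is normal, so $\HH$ is normal. Suppose there is an odd ring of length $k$. No pair $r=\{S,T\}$ occurs at two of its links. Otherwise the two terms equal to $S$ would be neighbors, as would the two terms equal to $T$, and $k$ would be 4. Assign to a term $S$ the member $S\cup\{r\}$ of $\widehat\HH$ if it lies in a rival link $r$, and the member $S$ otherwise. Let each term contribute weight $1/2$ to its member. Every point of $W\cup\RR$ is used by at most two terms, so this is a fractional packing, of total weight $k/2$. The members assigned to neighbors intersect, so a packing of assigned members has size at most $(k-1)/2$. Thus $\widehat\HH$ is not normal.
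\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A market with demand type in $\pm\D$ fits $(\HH_\D,\RR_\D)$, so (\ref{cond}) is sufficient by Theorem \ref{thm:structure}. For this structure, the markets of Lemmas \ref{lem:wage} and \ref{lem:ring} have demand type in $\pm\D$, so (\ref{cond}) is necessary.

By Theorem \ref{thm:structure}, testing (\ref{cond}) means testing the normality of a family with at most $3|\D|$ members. The Helly property holds if and only if, for every three points, the members containing at least two of them have a common point \citep[Chapter 1]{B89}. Perfection of the intersection graph can be tested in polynomial time \citep{CCLSV05,CRST06}. By Lov\'asz's characterization, these two tests decide normality.

Finally, let $\D$ be totally unimodular. Then so is $\pm\D$, and $\HH_\D$ is normal by the theorem of \citet{HK56}. Suppose there is an odd ring of length $k$ with $m$ overlap links and $k-m$ rival links; note that $m\geq2$. Take as rows one shared worker from each overlap link. Take as columns $\ind(S_l)-\ind(S_{l+1})$ for each rival link, and $\ind(S_l)$ for each term in no rival link. In cyclic order this is an $m\times m$ matrix with ones on the diagonal. Each column has one further nonzero entry, in the cyclically next row, and this entry is $-1$ in exactly $k-m$ columns and $1$ in the others. The determinant is $1+(-1)^{m+1}(-1)^{k-m}=2$, a contradiction.
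\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Say that an option $(f,S)$ \textbf{beats} an option $(g,T)$ if some worker in $S\cap T$ ranks it higher, or if $f=g$ and $S\succ_fT$ are rivals. A \textbf{kernel} is a set $K$ of options such that no member beats another and every option outside $K$ is beaten by a member.

\begin{lemma}\label{lem:kernel}
A market that has a kernel has a stable matching.
\end{lemma}

\begin{proof}
No worker appears twice in a kernel $K$. Suppose $f$ appears in $K$. Let $U$ be the union of its teams in $K$, and let $T=\Ch_f(U)$. Then $(f,T)$ is an option. A member of $K$ that shares a worker or the firm with it has the form $(f,S)$ with $S\subseteq U$. Since $T\succeq_fS$, no such member beats $(f,T)$, and so $(f,T)\in K$. Any other $(f,S)\in K$ would have $S\cap T=\emptyset$ and $\Ch_f(S\cup T)=T$, and would be beaten by $(f,T)$. Hence no firm appears twice. An option as in (\ref{test}) would be outside $K$ and beaten by no member, so the matching defined by $K$ is stable.
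\end{proof}

\noindent\textbf{The reduction.} Let $G=(V,E)$ be a loopless directed graph with distinct vertices $s_1,s_2,t_1,t_2$. A \emph{linkage} is a pair of vertex-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. Deciding whether a linkage exists is NP-complete \citep{FHW80}. We may assume that no arc enters an $s_i$ or leaves a $t_i$.

Let $W$ consist of $V$ and six new workers $a_i,b_i,c_i$. Let $\D_G$ consist of
\begin{itemize}
\item the indicator vectors of the seven sets in (\ref{teams});
\item $\ind(\{u\})$ for every $u\in W\setminus\{a_1,a_2\}$;
\item $\ind(\{u\})-\ind(\{v\})$ for every $(u,v)\in E\cup\{(b_1,c_1),(b_2,c_2)\}$.
\end{itemize}
Each vector has at most three nonzero coordinates, and $\D_G$ is the demand type of a profile with one firm for each vector. We prove that $\D_G$ guarantees stability if and only if $G$ has no linkage.

Suppose first that $G$ has a linkage. In Example \ref{ex:ten}, replace $h_i$ by one firm $\{u\}\succ\{v\}\succ\emptyset$ for each arc $(u,v)$ of the path from $s_i$ to $t_i$. The first and last of these firms take the place of $h_i$ in the lists of $s_i$ and $t_i$, respectively. An inner vertex of the path accepts the firms of its two arcs and prefers that of the entering arc. Vertices off the paths accept no firm. In a stable matching, as before, neither $B_i$ is active and exactly one $C_i$ is. By induction along path $i$, every firm on it hires the head of its arc if $C_i$ is active, and the tail otherwise. The rest of the argument in Example \ref{ex:ten} is unchanged. So this market, whose demand type is in $\D_G$, has no stable matching.

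For the converse, fix any market with demand type in $\D_G$ and no stable matching. By Lemma \ref{lem:kernel} it has no kernel. We find a linkage in four steps.

Every team is a set in (\ref{teams}) or a singleton other than $\{a_1\},\{a_2\}$, and only singletons can be rivals. Call an option a \emph{post} if its team is a singleton, and an \emph{$S$-option} if its team is $S$. If $\{u\}\succ_f\{v\}$ are teams of $f$, they are rivals because $\{u,v\}$ is not a team. Hence $(u,v)\in E$ or $(u,v)=(b_i,c_i)$ for some $i$. So the posts of any one firm lie within one of the sets $V$, $\{b_1,c_1\}$, $\{b_2,c_2\}$. Among them, a post of $s_i$ or $b_i$ comes first, and a post of $t_i$ or $c_i$ comes last. In particular, no firm has posts for both $t_1$ and $t_2$.

The best member of an empty set of options is $\bot$, which is ranked below every option. Inequalities between options refer to the ranking of the worker concerned.

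\medskip
\noindent\textbf{Step 1: the network.} For $z\in\{0,1\}^2$, remove from $V$ the workers $t_1,t_2$ and each $s_i$ with $z_i=1$. The posts of the remaining workers of $V$ define a marriage market. Fix a stable matching $\nu_z$ of it \citep{GS62}. Let $\alpha_i(z)$ be the best post of $t_i$ at a firm that is unmatched in $\nu_z$. We claim:
\begin{description}
\item[(N1)] If $z'\leq z$, then $\alpha_i(z')\leq\alpha_i(z)$.
\item[(N2)] If $\alpha_1(1,0)>\alpha_1(0,1)$ and $\alpha_2(0,1)>\alpha_2(1,0)$, then $G$ has a linkage.
\end{description}

For arbitrary $z,z'$, let firm $f_0$ be unmatched in $\nu_z$ and matched to $u_0$ in $\nu_{z'}$. Its component in $\nu_z\triangle\nu_{z'}$ is a path that starts at $f_0$. We follow this path. Suppose $f_l$ prefers $u_l=\nu_{z'}(f_l)$ to its assignment in $\nu_z$, as is true for $l=0$. If $u_l$ is present in market $z$, the stability of $\nu_z$ implies that she prefers $f_{l+1}=\nu_z(u_l)$ to $f_l$. The stability of $\nu_{z'}$ then implies that $f_{l+1}$ prefers $u_{l+1}=\nu_{z'}(f_{l+1})$ to $u_l$, and so $(u_{l+1},u_l)\in E$. The path can therefore end only at a worker $s_i$ with $z_i=1$ and $z'_i=0$. Its workers form a directed path in $G$ from $s_i$ to $u_0$.

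Consequently, a firm that is unmatched at some $z$ remains unmatched when $z$ increases. This gives (N1). Under the hypothesis of (N2), the firm of the post $\alpha_1(1,0)$ is unmatched in $\nu_{(1,0)}$ and matched to some $u_0$ in $\nu_{(0,1)}$. It ranks $t_1$ last, so $(u_0,t_1)\in E$, and its component gives a directed path from $s_1$ to $t_1$. In the same way, the firm of $\alpha_2(0,1)$ gives a directed path from $s_2$ to $t_2$. The two components of $\nu_{(1,0)}\triangle\nu_{(0,1)}$ are different, because their only worker ends are $s_1$ and $s_2$, respectively. Neither contains $t_1$ or $t_2$. This gives (N2).

\medskip
\noindent\textbf{Step 2: states.} Let $d_i$ be the best post of $b_i$. Let $\gamma_i(0)$ be the best post of $c_i$, and $\gamma_i(1)$ her best post at a firm other than that of $d_i$. For $y\in\{0,1\}$, let $\beta_i(y)$ be the best option of $b_i$ among $d_i$ and those $C_j$-options that $s_j$ ranks above all her posts and $c_j$ ranks above $\gamma_j(y)$. Since $\gamma_j(1)\leq\gamma_j(0)$,
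\begin{equation}\label{beta}
d_i\leq\beta_i(0)\leq\beta_i(1),\quad\text{and $\beta_i(y)$ is a $C_j$-option exactly when $\beta_i(y)>d_i$.}
\end{equation}

A \emph{state} is a vector $q=(y_1,y_2,z_1,z_2)\in\{0,1\}^4$. Here $y_i$ records whether $b_i$ takes a post, and $z_j$ whether she takes a $C_j$-option. For $I\subseteq\{1,2\}$, the state is \emph{$I$-consistent} if
\begin{itemize}
\item for $i\in I$, we have $y_i=z_j=0$;
\item for $i\notin I$, we have $y_i=1$ exactly when $\beta_i(y_j)$ is a post, and $z_j=1$ exactly when $\beta_i(y_j)$ is a $C_j$-option.
\end{itemize}
The state $\mathbf 0$ is $\{1,2\}$-consistent, and there is a unique $\{i\}$-consistent state. There is also an $\emptyset$-consistent state. Indeed, by (\ref{beta}) each $y_i$ is required to equal a nonincreasing function of $y_j$, and the composition of the two functions is a nondecreasing map of $\{0,1\}$ to itself, which has a fixed point.

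Let $O_i(q)$ consist of the $A_i$-options that $t_i$ ranks above $\alpha_i(z)$, and the $B_i$-options that $t_i$ ranks above $\alpha_i(z)$ and $b_i$ ranks above $\beta_i(y_j)$. By (N1) and (\ref{beta}), $O_i(q)$ grows when $z$ or $y_j$ decreases. A member is \emph{efficient} in $O_i(q)$ if no other member is ranked higher by both $t_i$ and $a_i$. If $O_i(q)$ is empty, we call $\bot$ efficient in it. Let $\lambda_i(q)$ be the best member for $a_i$; it is efficient. Finally, a pair $(\lambda_1,\lambda_2)$ is \emph{safe} if no $M$-option is ranked above $\lambda_1$ by $a_1$ and above $\lambda_2$ by $a_2$. A safe pair stays safe when $\lambda_i$ is replaced by something that $a_i$ ranks higher.

\medskip
\noindent\textbf{Step 3: building a kernel.} Let $q$ be $I$-consistent. We show that each of the following would give a kernel.
\begin{description}
\item[(K1)] $I=\emptyset$ and $(\lambda_1(q),\lambda_2(q))$ is not safe.
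\item[(K2)] There is a safe pair $(\lambda_1,\lambda_2)$ such that each $\lambda_i$ is efficient in $O_i(q)$, and $\lambda_i$ is a $B_i$-option exactly when $i\in I$.
\end{description}
Put into $K$ the posts of $\nu_z$, and $\beta_i(y_j)$ for each $i\notin I$. Under (K1), add the best $M$-option for $a_1$ among those that violate safety. Under (K2), add $\lambda_1$ and $\lambda_2$. Then add $\alpha_i(z)$ if $t_i$ is still unused, and $\gamma_i(y_i)$ if $c_i$ is still unused. Entries equal to $\bot$ are omitted.

By consistency, $K$ contains a $C_j$-option exactly when $z_j=1$, and contains $d_i$ exactly when $y_i=1$. Hence no worker appears twice and no firm holds two posts, so no member of $K$ beats another. Moreover, the workers
\[
s_i,\quad t_i,\quad b_i,\quad c_i\qquad\text{hold at least}\qquad\text{her best post},\quad\alpha_i(z),\quad\beta_i(y_j),\quad\gamma_i(y_i),
\]
respectively. For $s_i$ with $z_i=0$, this is because $\nu_z$ is stable and all her firms rank her post first. Call these lower bounds the \emph{floors}. An option outside $K$ that is not above the floor of one of its workers is beaten. We check all options outside $K$.

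A post of a worker in marriage market $z$ is beaten because $\nu_z$ is stable. A post of $s_i$ or $b_i$ is not above her floor. A post of $t_i$ above her floor belongs to a firm matched in $\nu_z$, and a post of $c_i$ above her floor belongs to the firm holding $d_i$. In both cases the firm's post in $K$ beats it. By the definition of $\beta_i$, no $C_j$-option is above the floors of all of $s_j,c_j,b_i$. An $A_i$- or $B_i$-option outside $O_i(q)$ is not above the floor of $t_i$ or of $b_i$. One inside $O_i(q)$ is beaten at $a_i$ by the chosen $M$-option under (K1), and by the efficient $\lambda_i$ under (K2). Under (K2), every $M$-option is beaten because the pair is safe. Under (K1), another $M$-option that violates safety is beaten at $a_1$. One that does not violate safety is below some $\lambda_i(q)$ for $a_i$, and hence below the chosen one. So $K$ is a kernel.

\medskip
\noindent\textbf{Step 4: finding the linkage.} As there is no kernel, (K1) and (K2) never hold. We first deduce that
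\begin{equation}\label{noBB}
\begin{gathered}
\text{there is no safe pair $(\lambda_1,\lambda_2)$ in which each $\lambda_i$ is a $B_i$-option}\\
\text{that is efficient in $O_i(q)$ for some state $q$, possibly depending on $i$.}
\end{gathered}
\end{equation}
Suppose there is one. Among the members of $O_i(\mathbf 0)\supseteq O_i(q)$ that both $t_i$ and $a_i$ rank at least as high as $\lambda_i$, let $\lambda_i'$ be the best for $a_i$. It is efficient in $O_i(\mathbf 0)$. If it were an $A_i$-option, it would belong to $O_i(q)$, since $t_i$ ranks it above $\lambda_i$. This would contradict the efficiency of $\lambda_i$. So $(\lambda'_1,\lambda'_2)$ satisfies (K2) at the state $\mathbf 0$ with $I=\{1,2\}$. This proves (\ref{noBB}).

Now let $q$ be any $\emptyset$-consistent state. Since (K1) and (K2) fail, $(\lambda_1(q),\lambda_2(q))$ is safe, and $\lambda_i(q)$ is a $B_i$-option for at least one $i$. Take any such $i$, and let $q'$ be the $\{i\}$-consistent state. We have $y'_i=z'_j=0$, and (\ref{beta}) gives $z'_i\leq z_i$ and $y'_j\geq y_j$. Hence $O_j(q')\supseteq O_j(q)$, and the pair formed by $\lambda_i(q)$ and $\lambda_j(q')$ is safe.

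Suppose that $\beta_i(y'_j)=\beta_i(y_j)$. Then $O_i(q')$ arises from $O_i(q)$ by adding only options that $t_i$ ranks below $\alpha_i(z)$, so $\lambda_i(q)$ is efficient in $O_i(q')$. If $\lambda_j(q')$ is a $B_j$-option, this contradicts (\ref{noBB}). If it is not, (K2) holds at $q'$ with $I=\{i\}$. Both are impossible, so $\beta_i(y'_j)\neq\beta_i(y_j)$.

It follows that $y_j=0$ and $y'_j=1$. As $y_j$ and $y'_j$ are determined from $y_i$ and $y'_i=0$ by the same rule, we get $y_i=1$. Thus $\beta_j(0)$ is a post and $\beta_j(1)$ is not, while $\beta_i(0)$ is a post and $\beta_i(1)$ differs from it. By (\ref{beta}), $\beta_1(1)$ is a $C_2$-option and $\beta_2(1)$ is a $C_1$-option. Therefore both
\[
q^1=(1,0,1,0)\qquad\text{and}\qquad q^2=(0,1,0,1)
\]
are $\emptyset$-consistent. We have just shown that at any $\emptyset$-consistent state some $\lambda_i$ is a $B_i$-option, and that this forces $y_i=1$. So $\lambda_1(q^1)$ is a $B_1$-option and $\lambda_2(q^2)$ is a $B_2$-option.

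If $\alpha_1(1,0)\leq\alpha_1(0,1)$, then $O_1(q^1)\supseteq O_1(q^2)$, because also $\beta_1(0)\leq\beta_1(1)$. Since $(\lambda_1(q^2),\lambda_2(q^2))$ is safe, so is $(\lambda_1(q^1),\lambda_2(q^2))$, contrary to (\ref{noBB}). Hence $\alpha_1(1,0)>\alpha_1(0,1)$. By symmetry, $\alpha_2(0,1)>\alpha_2(1,0)$. By (N2), $G$ has a linkage. \qed

\subsection{Proof of Theorem \ref{thm:app}}

Let $\HH$ be the family of nonempty connected sets of the forest, and let $\RR$ consist of the pairs of disjoint members that each contain a head. The market fits $(\HH,\RR)$. Subtrees of a forest have the Helly property, and their intersection graph is chordal \citep{G74} and hence perfect. So $\HH$ is normal.

Suppose there is an odd ring, and cut it at its rival links. Each piece has at least two terms. Consecutive terms of a piece overlap, so the piece lies in one tree. Its two end terms lie in rival links, so both contain the head of that tree. They therefore intersect, and must be neighbors joined by an overlap link. Hence every piece has exactly two terms, and the ring has even length. This is a contradiction, and Theorem \ref{thm:structure} gives a stable matching. \qed

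\end{document}
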